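\documentclass[leqno,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ques}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}\def\P{\mathbb{P}}\def\A{\mathbb{A}}
\def\AA{\mathcal{A}}\def\CC{\mathcal{C}}\def\FF{\mathcal{F}}\def\MM{\mathcal{M}}
\def\OO{\mathcal{O}}\def\PP{\mathcal{P}}\def\QQ{\mathcal{Q}}\def\SS{\mathcal{S}}\def\TT{\mathcal{T}}
\def\g{\mathfrak{g}}\def\t{\mathfrak{t}}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GO}{GO}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

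\begin{document}

\title{Rationality of the moduli space of special cubic fourfolds of discriminant 30}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Hassett's divisor $\CC_{30}$ is a rational variety, even over $\Q$. Nuer had shown that it is unirational. The proof rests on a canonical description of its general member: the cubic meets a distinguished smooth quadric in a determinantal line complex with $21$ nodes, defined by a $3\times4\times6$ tensor. The tensor is recovered from a spherical object in Kuznetsov's category. We also show that the moduli spaces of these cubics with at most six marked points are rational. No computer calculations are used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we determine the birational type of the moduli space of special cubic fourfolds of discriminant $30$. A smooth cubic fourfold $X\subset\P^5$ with hyperplane class $h$ is special of discriminant $d$ if $h^2$ lies in a saturated rank two lattice of algebraic classes of discriminant $d$. By \cite{Has}, these cubics form an irreducible divisor $\CC_d$ in moduli, which is nonempty exactly when $d>6$ and $d\equiv0,2\pmod 6$.

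Nuer \cite{Nue} proved that $\CC_d$ is unirational for $12\le d\le38$ and for $d=44$, by exhibiting a surface in its general member. Farkas and Verra then proved that $\CC_{42}$ is unirational \cite{FV21} and that the universal K3 surface over $\CC_{26}$ is rational \cite{FV18}. Constructions of this kind parametrize pairs consisting of a cubic and a surface in it. The surface usually moves in the cubic, so they do not identify the function field of $\CC_d$ itself.

For $d=30$ we replace the surface by a threefold which does not move. Fix vector spaces $A$ and $B$ of dimensions $3$ and $4$, and let
\[
Q=\Gr(2,B)\subset\P(\textstyle\bigwedge^2B)=\P^5
\]
be the Pl\"ucker quadric. A general subspace $\Lambda\subset A\otimes B$ of dimension $6$ defines a cubic line complex
\[
Y_\Lambda=\{W\in Q:\ \Lambda\cap(A\otimes W)\neq0\}.
\]
Choose nondegenerate symmetric forms on $A$ and $B$, and let $\theta$ be the involution given by $W\mapsto W^\perp$ and $\Lambda\mapsto\Lambda^\perp$. The group
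\[
G=G^0\rtimes\langle\theta\rangle,\qquad G^0=\PGL(A)\times\PGL(B),
\]
acts on $\Gr(6,A\otimes B)$ and on $Q\subset\P^5$, and $gY_\Lambda=Y_{g\Lambda}$.

\begin{Thm}\label{thm:model}
The general member of $\CC_{30}$ is isomorphic to a cubic $X$ with $X\cap Q=Y_\Lambda$ for a general $\Lambda$. The pair $(\Lambda,X)$ is unique up to the action of $G$. Consequently $\CC_{30}$ is birational to
\[
\A^6\times\bigl(\Gr(6,A\otimes B)/G\bigr).
\]
\end{Thm}

In coordinates, $Y_\Lambda$ is given on an affine chart of $Q$ by
\[
\det\begin{pmatrix}\psi_{11}-x_{11}I&\psi_{12}-x_{12}I\\ \psi_{21}-x_{21}I&\psi_{22}-x_{22}I\end{pmatrix}=0,
\]
where the $\psi_{ij}$ are four general traceless $3\times3$ matrices. This determinant is a cubic form in the Pl\"ucker coordinates $1,\ x_{ij},\ x_{11}x_{22}-x_{12}x_{21}$. To obtain the equation of $X$, one adds the product of the Pl\"ucker relation with a general linear form.

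The uniqueness in Theorem \ref{thm:model} reduces the birational geometry of $\CC_{30}$ to invariant theory, and leads to our main result.

\begin{Thm}\label{thm:main}
The moduli space $\CC_{30}$ is rational over $\Q$.
\end{Thm}

Let $\CC_{30,n}$ be the moduli space of cubics in $\CC_{30}$ with $n$ ordered marked points. The unirationality of such universal families was studied by Awada and Bolognesi \cite{AB}.

\begin{Cor}\label{cor:pointed}
For $n\le6$, the moduli space $\CC_{30,n}$ is rational over $\Q$.
\end{Cor}

Nuer asks in \cite[\S6]{Nue} what a spherical object in Kuznetsov's category says about a cubic with no associated K3 surface. The cubics considered here give one answer: the object is a sheaf supported on $Y_\Lambda$, and it remembers $\Lambda$. Its uniqueness follows from Mukai's argument for rigid sheaves on K3 surfaces \cite{Muk}.

The invariant theory also uses classical tools: the no-name method \cite{BK}, Springer's theorem on quadrics \cite{Spr}, and a reduction to the normalizer of a torus, as in the work of Procesi and Formanek on generic matrices \cite{For}. Such arguments usually give only stable rationality. Here they call for eleven auxiliary variables, and the geometry supplies exactly eleven.

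Our results concern one divisor, and they concern the moduli space rather than the cubics. We do not settle the main problem left open for these cubics, which is their stable rationality. See Section \ref{sec:final}.

\section{Review: cubic fourfolds and birational quotients}\label{sec:review}

We work over $\C$ unless stated otherwise. We write $\sim$ for birational equivalence, and $\P(V)$ for the space of lines in $V$.

\subsection{Cubic fourfolds}
For a smooth cubic fourfold $X$, the lattice $H^4(X,\Z)\cap H^{2,2}(X)$ is positive definite. Suppose it contains a class $\tau$ with
\begin{equation}\label{eq:tau}
\tau\cdot h^2=0,\qquad\tau^2=10.
\end{equation}
Then $\langle h^2,\tau\rangle$ has squarefree discriminant $30$, so it is saturated and $X\in\CC_{30}$. For very general $X\in\CC_{30}$ the lattice of Hodge classes has rank two \cite{Has}, and then $\pm\tau$ are the only Hodge classes satisfying \eqref{eq:tau}.

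Kuznetsov's category is
\[
\AA_X=\{E\in \mathrm{D}^{\mathrm b}(X):\ H^*(X,E(-i))=0\text{ for }i=0,1,2\}.
\]
Its Serre functor is the shift by $2$ \cite{Kuz}.

\begin{Lem}\label{lem:mukai}
Let $E,E'\in\AA_X$ be sheaves with the same Hilbert polynomial, each torsion-free of rank one on an integral divisor of $X$. If $\chi(E,E')>0$, then $E\cong E'$.
\end{Lem}

\begin{proof}
Sheaves have no negative Ext groups, so Serre duality in $\AA_X$ gives
\[
\chi(E,E')=\dim\Hom(E,E')-\dim\Ext^1(E,E')+\dim\Hom(E',E).
\]
After possibly exchanging the two sheaves, there is a nonzero map $E\to E'$. Its image has the same support as $E'$, so the two divisors coincide. The map is then injective, and the Hilbert polynomials show that it is surjective.
\end{proof}

\subsection{Quotients and twists}\label{ss:twist}
Let a linear algebraic group $H$ act on a variety $Z$ over a field $k$ of characteristic zero. We write $Z/H$ for any model of the field $K=k(Z)^H$.

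Suppose the action is generically free. Then the generic fiber of $Z\dashrightarrow Z/H$ is an $H$-torsor over $K$. For a quasi-projective $H$-variety $Z'$, the generic fiber of $(Z\times Z')/H\dashrightarrow Z/H$ is the \emph{twist} of $Z'$ by this torsor. More generally, equivariant fibrations over $Z$ descend to $K$. By Hilbert's Theorem 90, an equivariant vector bundle descends to a $K$-vector space, and an equivariant torsor under such a bundle descends to an affine space. See \cite{BK,CTS}.

We need generic freeness for two actions. Put $\g=\mathfrak{sl}(A)$ and
\[
\Gamma=\Aut(\g)=\PGL(A)\rtimes\langle x\mapsto-x^t\rangle .
\]

\begin{Lem}\label{lem:free}
The action of $G$ on $\Gr(6,A\otimes B)$ and the action of $\Gamma$ on $\Gr(4,\g)$ are generically free.
\end{Lem}

\begin{proof}
A nontrivial linear algebraic group contains an element of prime order or a nontrivial unipotent element. In $G$ and $\Gamma$, such elements fall into countably many conjugacy classes. The locus of points with trivial stabilizer is constructible. It therefore suffices to show, for each such element $g$, that
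\[
c(g)+f(g)<\dim\Gr,
\]
where $c(g)$ and $f(g)$ are the dimensions of its conjugacy class and of its fixed locus.

Let $g$ be a semisimple or unipotent automorphism of a vector space $V$. In the first case let $m_i$ be the dimensions of its eigenspaces. In the second case put $m_i=\dim\bigl(\ker(g-1)^i/\ker(g-1)^{i-1}\bigr)$. If $U$ is an invariant subspace with corresponding numbers $k_i$, then the invariant subspaces isomorphic to $U$ as $\C[g]$-modules form a family of dimension
\[
\dim\Hom_{\C[g]}(U,V)-\dim\End_{\C[g]}(U)=\sum k_i(m_i-k_i).
\]
Hence $f(g)\le\sum\lfloor m_i^2/4\rfloor$ on any Grassmannian of $V$.

For $g\in\Gamma$ we have $c(g)\le6$. If $g$ is inner, then all $m_i\le4$. If $g$ is outer, it is an involution with $(m_i)=(5,3)$. In both cases $f(g)\le8$, and $6+8<16$.

Next let $g=(a,b)\in G^0$, acting by $a\otimes b$. The Grassmannian has dimension $36$, and there are three cases.
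\begin{itemize}
\item If $a$ or $b$ is scalar, then $c(g)\le12$ and all $m_i\le9$. So $f(g)\le20+2=22$.
\item If both are regular, then $c(g)=18$ and all $m_i\le3$. So $f(g)\le8$.
\item Otherwise $c(g)\le16$ and all $m_i\le2\cdot3+1\cdot1=7$. So $f(g)\le12+6=18$.
\end{itemize}

Finally, an element of prime order in $G\setminus G^0$ is an involution. It acts by taking orthogonal complements for a form $\beta_A\otimes\beta_B$, where $\beta_A$ is symmetric and $\beta_B$ is symmetric or skew. Its fixed points are the maximal isotropic subspaces. Thus $(c(g),f(g))$ is $(5+9,15)$ or $(5+5,21)$. In every case the sum is less than $36$.
\end{proof}

\section{An explicit description of the divisor $\CC_{30}$}\label{sec:model}

Let $0\to\SS\to B\otimes\OO_Q\to\QQ\to0$ be the tautological sequence on $Q$, and let $q$ be the equation of $Q$. From $c(\SS^\vee)=1+\sigma_1+\sigma_{11}$ we find that the bundle $(A\otimes\SS)^\vee$ has Chern classes
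\begin{equation}\label{eq:chern}
c_1=3\sigma_1,\qquad c_2=3\sigma_2+6\sigma_{11},\qquad c_3=8\sigma_{21}.
\end{equation}

We call $\Lambda\in\Gr(6,A\otimes B)$ \emph{transverse} if the map $Q\to\Gr(6,A\otimes B)$, $W\mapsto A\otimes W$, is transverse to all the strata $\{\Lambda':\dim(\Lambda'\cap\Lambda)=i\}$. This is an open $G$-invariant condition, and it holds for general $\Lambda$ by Kleiman's theorem.

The $i$-th stratum has codimension $i^2$. Across the second stratum, the closure of the first is locally defined by the determinant of a generic $2\times2$ matrix. So for transverse $\Lambda$, the divisor $Y_\Lambda\in|\OO_Q(3)|$ is smooth except for ordinary double points at those $W$ with $\dim(\Lambda\cap(A\otimes W))=2$. By the Thom--Porteous formula \cite[Theorem 14.4]{Ful}, their number is
\begin{equation}\label{eq:21}
c_2^2-c_1c_3=45-24=21.
\end{equation}
As a normal complete intersection of type $(2,3)$, the threefold $Y_\Lambda$ is integral, and $Q$ is the only quadric containing it.

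Define $\FF_\Lambda$ by the exact sequence
\begin{equation}\label{eq:res}
0\to\Lambda\otimes\OO_Q\to A\otimes\QQ\to\FF_\Lambda\to0.
\end{equation}
It is a Cohen--Macaulay sheaf of generic rank one on $Y_\Lambda$. In particular it is torsion-free on $Y_\Lambda$.

The cubics $X$ with $X\cap Q=Y_\Lambda$ have equations $f+q\ell$, where $f$ is fixed and $\ell$ is a linear form. They form an affine space of dimension $6$, whose general member is smooth. Indeed, Bertini's theorem applies away from $Y_\Lambda$, and $X$ is smooth wherever its Cartier divisor $Y_\Lambda$ is. At each of the $21$ nodes we have $df=c\,dq$ for some scalar $c$, and $d(f+q\ell)=(c+\ell)\,dq$ is nonzero there for general $\ell$.

Put
\[
\PP=\{(\Lambda,X):\ \Lambda\text{ is transverse},\ X\text{ is a smooth cubic},\ X\cap Q=Y_\Lambda\}.
\]
This is an irreducible $G$-variety of dimension $42$. For $(\Lambda,X)\in\PP$ we regard $\FF_\Lambda$ as a sheaf on $X$, and we let $\tau(\Lambda,X)\in H^4(X,\Q)$ be the primitive part of $\ch_2(\FF_\Lambda)$.

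\begin{Prop}\label{prop:disc}
For every $(\Lambda,X)\in\PP$, the class $\tau(\Lambda,X)$ is integral and has square $10$. In particular $X\in\CC_{30}$.
\end{Prop}

\begin{proof}
The sheaves $\FF_\Lambda$ form a flat family over $\PP$, so we may assume that $(\Lambda,X)$ is general. Choose a general $7$-dimensional space $\Lambda^+\supset\Lambda$. Let $S\subset Q$ be the locus where $\Lambda^+\otimes\OO_Q\to A\otimes\QQ$ is not surjective. Equivalently, $S$ is the locus where $A\otimes\SS\to((A\otimes B)/\Lambda^+)\otimes\OO_Q$ has rank at most $4$.

The next degeneracy locus has expected codimension $6$. By Kleiman's theorem, $S$ is therefore a smooth surface, of class $c_2=3\sigma_2+6\sigma_{11}$. It has degree $9$, and $c_2(N_{S/Q})=45$. It lies on $Y_\Lambda$ and passes through all the nodes. A vector of $\Lambda^+\setminus\Lambda$ gives an exact sequence
\[
0\to\OO_{Y_\Lambda}\to\FF_\Lambda\to\mathcal L\to0,
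\]
where $\mathcal L$ is a line bundle on $S$. Hence $\tau(\Lambda,X)=[S]-3h^2$.

The equation of $Y_\Lambda$ in $Q$ induces a section of $N_{S/Q}^\vee(3)$, which vanishes exactly at the nodes. These zeros are simple. To see this, write $S=\{z_1=z_2=0\}$ and $Y_\Lambda=\{z_1g_1+z_2g_2=0\}$ near a node. The Hessian is nondegenerate, so $z_1,z_2,g_1,g_2$ are local coordinates. Therefore
\[
21=c_2(N_{S/Q}^\vee(3))=45-3h\cdot c_1(N_{S/Q})+81,
\]
which gives $h\cdot c_1(N_{S/Q})=35$.

Both $c(N_{S/X})(1+3h)$ and $c(N_{S/Q})(1+2h)$ are equal to $c(N_{S/\P^5})$. It follows that
\[
[S]^2=c_2(N_{S/X})=c_2(N_{S/Q})-h\cdot c_1(N_{S/Q})+3\deg S=45-35+27=37.
\]
Thus $\tau(\Lambda,X)^2=37-54+27=10$.
\end{proof}

\begin{Rem}
The surface $S$ has degree $9$ and $h\cdot K_S=-1$, like Nuer's surface for $d=30$. The choice of $\Lambda^+$ depends on five parameters, which agrees with the value $h^0(N_{S/X})=5$ in \cite[Table 2]{Nue}. We will not use this comparison.
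\end{Rem}

\section{Kuznetsov's category and the uniqueness of the line complex}\label{sec:unique}

We now recover $\Lambda$ from the cubic and the class $\tau$.

\begin{Lem}\label{lem:chi}
Let $(\Lambda,X),(\Lambda',X')\in\PP$, and let $g\in\PGL_6$ map $X$ onto $X'$. Put
\[
\FF=\FF_\Lambda,\qquad\FF'=g^*\FF_{\Lambda'},\qquad\tau=\tau(\Lambda,X),\qquad\tau'=g^*\tau(\Lambda',X').
\]
Then $\FF(-1)$ and $\FF'(-1)$ lie in $\AA_X$, and $\chi(\FF,\FF')=\tau\cdot\tau'-8$.
\end{Lem}

\begin{proof}
The tautological skew matrix on $\P(\bigwedge^2B)$ gives a resolution
\begin{equation}\label{eq:spinor}
0\to B^\vee\otimes\OO_{\P^5}(-1)\to B\otimes\OO_{\P^5}\to\QQ\to0.
\end{equation}
So $\QQ(-i)$ has no cohomology for $i=1,2,3$. The same is true of $\OO_Q(-i)$, and the first claim follows from \eqref{eq:res}.

Write $\ch(\FF)=p(h)+\tau$ on $X$, with $p\in\Q[h]/(h^5)$, and put $z=e^{-h}$. By \eqref{eq:res} and \eqref{eq:spinor}, the Chern character of $\FF$ on $\P^5$ is
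\[
12(1-z)-6(1-z^2)=6(1-z)^2.
\]
Grothendieck--Riemann--Roch gives $p(h)(1-z^3)=6(1-z)^2$ modulo $h^6$. Hence
\[
p(h)=\frac{6(1-z)}{1+z+z^2}=e^{h/2}\Bigl(2h-\frac7{12}h^3\Bigr)\pmod{h^5}.
\]
In the same way $\ch(\FF')=p(h)+\tau'$. Now $h\tau=h\tau'=0$, $h^4=3$ and $\td_2(X)=\frac54h^2$. Therefore
\[
\chi(\FF,\FF')=\tau\cdot\tau'+\int_X\Bigl(-4h^2+\frac73h^4\Bigr)\td(X)=\tau\cdot\tau'-8.\qedhere
\]
\end{proof}

In particular $\chi(\FF_\Lambda,\FF_\Lambda)=2$. As $\FF_\Lambda$ is simple, $\FF_\Lambda(-1)$ is a spherical object of $\AA_X$.

\begin{Prop}\label{prop:unique}
In the situation of Lemma \ref{lem:chi}, suppose that $\tau=\tau'$. Then there is an element $(a,b)\in G^0$ such that $b$ induces $g$ on $\P^5$ and $(a\otimes b)\Lambda=\Lambda'$.
\end{Prop}

\begin{proof}
We have $\chi(\FF,\FF')=2$, so $\FF\cong\FF'$ by Lemma \ref{lem:mukai}. Comparing supports gives $gY_\Lambda=Y_{\Lambda'}$, and hence $gQ=Q$. Thus $g$ lies in $\Aut(Q)=\PGL(B)\rtimes\langle\theta\rangle$.

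The bundle $\QQ^\vee\cong\QQ(-1)$ has no cohomology, so $\Hom(\QQ,\OO_Q)$ and $\Ext^1_Q(\QQ,\OO_Q)$ vanish. The same holds for $g^*\QQ$. The isomorphism $\FF\cong\FF'$ and its inverse therefore lift uniquely to the resolutions \eqref{eq:res}. We obtain an isomorphism
\[
u:A\otimes\QQ\to A\otimes g^*\QQ
\]
which takes the space of sections $\Lambda$ to $g^*\Lambda'$.

The class $c_2(A\otimes\QQ)=6\sigma_2+3\sigma_{11}$ is not preserved by $\theta$, which exchanges $\sigma_2$ and $\sigma_{11}$. So $g$ is induced by some $b\in\GL(B)$, and $b$ identifies $\QQ$ with $g^*\QQ$. Since $\QQ$ is simple, $u=a\otimes b$ for some $a\in\GL(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Proposition \ref{prop:disc} gives a $G$-invariant morphism $\mu:\PP\to\CC_{30}$. A positive definite lattice has finitely many vectors of square $10$, so by Proposition \ref{prop:unique} each fiber of $\mu$ is a finite union of $G^0$-orbits. The image thus has dimension at least $42-23=19$, and $\mu$ is dominant.

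Let $(\Lambda,X)\in\PP$ lie over a very general point of $\CC_{30}$, and put $\tau=\tau(\Lambda,X)$. The class $\theta^*\tau(\theta\Lambda,\theta X)$ equals $\pm\tau$. Since $\theta$ is not induced by an element of $\PGL(B)$, Proposition \ref{prop:unique} shows that it equals $-\tau$.

Now let $(\Lambda',X')\in\PP$, and let $g:X\to X'$ be an isomorphism. Then $g^*\tau(\Lambda',X')=\pm\tau$. According to the sign, Proposition \ref{prop:unique} applies either to $g$ or to $g\theta:\theta X\to X'$. In both cases $g$ is induced by an element of $G$ taking $(\Lambda,X)$ to $(\Lambda',X')$. So the very general fiber of $\mu$ is a single $G$-orbit. This is a constructible condition, so it holds for the general fiber, and
\begin{equation}\label{eq:PG}
\CC_{30}\sim\PP/G.
\end{equation}

Finally, $\PP$ is open in an equivariant bundle of $6$-dimensional affine spaces over the set of transverse $\Lambda$. The last assertion of the theorem follows from Lemma \ref{lem:free} and \S\ref{ss:twist}.
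\end{proof}

\section{Rationality of $\CC_{30}$}\label{sec:rational}

We now work over $\Q$. Take $A=\Q^3$ with its standard form, and $B=\Q^4$ with a split symmetric form. Then $G$, $\PP$ and $\mu$ are defined over $\Q$. The map \eqref{eq:PG} is birational over $\Q$, because it is so over $\C$. Put
\[
\MM=\Gr(6,A\otimes B)/G,
\]
a variety of dimension $13$. As above,
\begin{equation}\label{eq:step0}
\CC_{30}\sim\MM\times\A^6.
\end{equation}

We first exchange four of these six variables for a point of $Q$. This is possible because the number of nodes is odd.

\begin{Lem}\label{lem:springer}
The twists of $\P^5$ and $Q$ over $K=\Q(\MM)$ are $K$-rational. In particular
\[
\MM\times\A^4\sim\bigl(\Gr(6,A\otimes B)\times Q\bigr)/G.
\]
\end{Lem}

\begin{proof}
The twist of $\P^5$ is a Severi--Brauer variety. It contains a divisor of degree $2$, namely the twist of $Q$, so its Brauer class is killed by $2$. By \eqref{eq:21}, the singular loci of the $Y_\Lambda$ descend to a zero-cycle of degree $21$ on the twist of $Q$. The Brauer class is therefore also killed by $21$, and so it vanishes.

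Hence the twist of $Q$ is a smooth quadric in $\P^5_K$ with a closed point of odd degree. By Springer's theorem \cite{Spr} it has a $K$-point, and so it is $K$-rational.
\end{proof}

The additional point makes the quotient linear, and this frees nine further variables.

\begin{Lem}\label{lem:linear}
We have $\bigl(\Gr(6,A\otimes B)\times Q\bigr)/G\sim\bigl(\Gr(4,\g)/\Gamma\bigr)\times\A^9$.
\end{Lem}

\begin{proof}
Let $(\Lambda,W)$ be a pair with $\Lambda\cap(A\otimes W)=0$. For each complement $W'$ of $W$ in $B$, the space $\Lambda$ is the graph of an element
\[
\psi\in\End(A)\otimes\Hom(W',W).
\]
Replacing $W'$ by the graph of $m:W'\to W$ replaces $\psi$ by $\psi-1\otimes m$. So there is exactly one $W'$ for which $\psi$ lies in $\g\otimes\Hom(W',W)$. The assignment $(\Lambda,W)\mapsto(W,W')$ is clearly $G^0$-equivariant. It also commutes with $\theta$, because $\Lambda^\perp$ is the graph of $-\psi^t$ with respect to $B=W^\perp\oplus W'^\perp$.

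The group $G$ is transitive on complementary pairs. Fix such a pair $(W,W')$ with both planes isotropic. Let $H\subset G$ be its stabilizer, which contains $\theta$, and put $M=\Hom(W',W)$. Then
\[
\bigl(\Gr(6,A\otimes B)\times Q\bigr)/G\sim(\g\otimes M)/H.
\]
The normal subgroup $(\GL(W)\times\GL(W'))/\mathbb G_m$ of $H$ acts on $M$ as the identity component $\GO^+(M)$ of the group of similitudes of the determinant. In dual bases of $W$ and $W'$, the involution $\theta$ acts by $x\otimes m\mapsto(-x^t)\otimes m^t$. Thus $H/\GO^+(M)=\Gamma$.

A general $\psi\in\g\otimes M$ is an injective map $M^\vee\to\g$. Giving its $\GO^+(M)$-orbit amounts to giving its image $U\in\Gr(4,\g)$, a smooth quadric surface in $\P(U)$, and one of the two rulings of this quadric. Let $\TT$ be the variety of such triples, with the induced action of $\Gamma$. Then $(\g\otimes M)/H\sim\TT/\Gamma$. The maps forgetting first the ruling and then the quadric are equivariant for the natural actions of $\Gamma$ on their targets.

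By Lemma \ref{lem:free}, the tautological bundle on $\Gr(4,\g)$ descends to a $4$-dimensional vector space over $L=\Q(\Gr(4,\g))^\Gamma$. The generic fiber of $\TT/\Gamma\dashrightarrow\Gr(4,\g)/\Gamma$ is therefore birationally a double cover of the space $\P^9_L$ of symmetric $4\times4$ matrices $c=(c_{ij})$. Over $\overline L$ it is obtained by adjoining a square root of $\det c$. So on the chart $c_{44}=1$ it has an equation
\[
y^2=\delta\det c,\qquad\delta\in L^\times.
\]
This equation has degree one in $c_{11}$. Hence the generic fiber is $L$-rational, of dimension $9$.
\end{proof}

Combining \eqref{eq:step0} with the two lemmas gives
\begin{equation}\label{eq:eleven}
\CC_{30}\sim\bigl(\Gr(4,\g)/\Gamma\bigr)\times\A^{11}.
\end{equation}
We exchange these eleven variables for a point of the $\Gamma$-variety
\[
Z=\{(\t,[x]):\ \t\subset\g\text{ is a Cartan subalgebra},\ [x]\in\P(\g/\t)\},
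\]
which has dimension $6+5=11$.

\begin{Lem}\label{lem:Z}
\leavevmode
\begin{enumerate}
\item[(a)] Over any field $L\supset\Q$, every twist of $Z$ by a $\Gamma$-torsor is $L$-rational.
\item[(b)] The action of $\Gamma$ on $Z$ is generically free, and $Z/\Gamma$ is rational over $\Q$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) A twist of $Z$ is the projectivization of a vector bundle over the variety of Cartan subalgebras of an $L$-form $\g'$ of $\g$. That variety is $L$-rational by a theorem of Chevalley \cite{Che}, whose proof we recall. Choose a regular semisimple $x_0\in\g'$ and a linear complement $\mathfrak m$ to its centralizer. A general Cartan subalgebra meets the affine space $x_0+\mathfrak m$ in exactly one point, and is the centralizer of that point. This gives a birational map to $x_0+\mathfrak m$.

(b) Let $\t_0$ be the diagonal subalgebra and $N\subset\Gamma$ its stabilizer. Since $\Gamma$ is transitive on Cartan subalgebras, it suffices to study the action of $N$ on $\P(\g/\t_0)=\P^5$. The coordinates on this space are the off-diagonal entries $x_{ij}$.

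We have $N=T\rtimes(S_3\times\Z/2)$. Here $T$ is the diagonal torus of $\PGL_3$, the group $S_3$ consists of the permutation matrices, and $\Z/2$ is generated by $x\mapsto-x^t$. The torus acts faithfully on $\P^5$, hence generically freely. The $T$-invariant Laurent monomials in the $x_{ij}$ are freely generated by
\[
p_1=x_{23}x_{32},\qquad p_2=x_{13}x_{31},\qquad p_3=x_{12}x_{21},\qquad u=x_{12}x_{23}x_{31}.
\]
Taking those of degree zero, we find
\[
\Q(\P^5)^T=\Q\Bigl(\frac{p_1}{p_3},\frac{p_2}{p_3},r\Bigr),\qquad
r=\frac{u^2}{p_1p_2p_3}=\frac{x_{12}x_{23}x_{31}}{x_{21}x_{32}x_{13}}.
\]
The group $S_3$ permutes the $p_i$, and its odd elements invert $r$. The generator of $\Z/2$ fixes the $p_i$ and inverts $r$. So $S_3\times\Z/2$ acts faithfully on this field, which proves generic freeness. The field of invariants is
\[
\Q(\P^2)^{S_3}(r+r^{-1}).
\]
It is purely transcendental, since $\P^2/S_3$ is the weighted projective plane $\P(1,2,3)$.
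\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We project $R=(\Gr(4,\g)\times Z)/\Gamma$ to the quotients of its two factors. The generic fiber over $\Gr(4,\g)/\Gamma$ is a twist of $Z$, by Lemma \ref{lem:free}. So Lemma \ref{lem:Z}(a) and \eqref{eq:eleven} give
\[
R\sim\bigl(\Gr(4,\g)/\Gamma\bigr)\times\A^{11}\sim\CC_{30}.
\]
By Lemma \ref{lem:Z}(b), the generic fiber over $Z/\Gamma$ is a twist of $\Gr(4,\g)$. Since $\Gamma$ acts linearly on $\g$, this twist is the Grassmannian of an $8$-dimensional vector space. Therefore
\[
R\sim(Z/\Gamma)\times\A^{16}\sim\A^{19}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pointed}]
Let $\PP_n$ be the variety of tuples $(\Lambda,X,x_1,\dots,x_n)$ with $(\Lambda,X)\in\PP$ and $x_i\in X$. We saw in the proof of Theorem \ref{thm:model} that every isomorphism between very general cubics in $\PP$ comes from $G$. Hence $\CC_{30,n}\sim\PP_n/G$.

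For $n\le6$, passing through $n$ general points imposes $n$ independent affine conditions on the linear form $\ell$ in the equation $f+q\ell$. So $\PP_n$ is birationally an equivariant bundle of $(6-n)$-dimensional affine spaces over $\Gr(6,A\otimes B)\times(\P^5)^n$. By Lemma \ref{lem:springer} and \eqref{eq:step0},
\[
\CC_{30,n}\sim\MM\times\A^{5n}\times\A^{6-n}\sim\CC_{30}\times\A^{4n},
\]
which is rational by Theorem \ref{thm:main}.
\end{proof}

\section{Final comments and open questions}\label{sec:final}

\subsection{Other discriminants}
Our argument needs a spherical object to provide a canonical structure on the cubic. It also needs a presentation of that object by a matrix subject to no relations. For $d=44$, Nuer obtains a spherical object from the ideal sheaf of an Enriques surface \cite[\S6]{Nue}, but we do not know such a presentation of it.

\begin{Ques}
Is $\CC_{44}$ rational?
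\end{Ques}

\subsection{The cubics themselves}
The equivalence in the proof of Corollary \ref{cor:pointed} is not compatible with the projections to $\CC_{30}$, and it says nothing about individual cubics. A very general $X\in\CC_{30}$ has no associated K3 surface, so it is irrational by recent work of Gu\'er\'e \cite{Gue}; see also \cite{Fay}. On the other hand, every $X\in\CC_{30}$ has universally trivial $\mathrm{CH}_0$ \cite{Voi} and a unirational parametrization of odd degree \cite{Sin}. We have not been able to answer the following.

\begin{Ques}
Is a general cubic fourfold of discriminant $30$ stably rational?
\end{Ques}

\end{document}
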